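\documentclass[a4paper, 12pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\DeclareMathOperator{\tp}{top}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Short proofs of max rank classifications]{Short proofs of the maximal rank classifications for power sums and two-variable Schur polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Jonsson Kling and Lundqvist determined when a power sum symmetric polynomial is a maximal rank element on an equigenerated monomial complete intersection in characteristic zero. We give a short proof of their theorem by finding a closed formula for the top degree of the quotient. The proof assumes no Lefschetz theorem and needs no tabulation of small cases.

We also obtain their classification for Schur polynomials in two variables, over any field and without determinants, by counting residue classes.
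\end{abstract}

\maketitle

\section{Introduction}

A form $f$ of degree $k$ is a \emph{maximal rank element}, or max-rank element, on a graded Artinian algebra $A$ if each of the maps
\[
\cdot f: A_i\to A_{i+k}
\]
is injective or surjective. By a theorem of Stanley \cite{Stanley} and Watanabe \cite{Watanabe}, every power of $x_1+\cdots+x_n$ is a max-rank element on $A=\mathbf{k}[x_1,\dots,x_n]/(x_1^d,\dots,x_n^d)$ when $\mathbf{k}$ has characteristic zero.

Jonsson Kling and Lundqvist \cite{JL} asked which other symmetric polynomials share this property, and gave a complete answer for the power sums $x_1^k+\cdots+x_n^k$. They split $A$ according to the exponents modulo $k$, and apply to each summand the weak Lefschetz property together with the description of its Hilbert function by Reid, Roberts, and Roitman \cite{RRR}. The outcome is a family of inequalities in five parameters, which they resolve by three lemmas for small $n$ or $k$, a table with $28$ rows, and an estimate for the remaining range.

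The purpose of this note is to give a simpler proof. We keep the splitting, but use it to compute a single number, the top degree of the quotient by the power sum. This number has a closed form in terms of the multiple of $k$ nearest to $d$, and the whole classification, sporadic cases included, can be read off from it in a few lines. The two theorems on monomial complete intersections used in \cite{JL} are replaced by one substitution and one explicit product. We take for granted only Macaulay duality and the fact that $(1+t+\cdots+t^{d-1})^n$ is symmetric and unimodal.

The splitting modulo $k$ is older than \cite{JL}, see for instance Han and Monsky \cite{HM} and Backelin and Oneto \cite{BO}. Kustin, Rahmati, and Vraciu \cite{KRV} studied the socle degrees of our quotient for $n=3$, and Vraciu \cite[Section 4]{Vraciu}, with a view to positive characteristic, reduced the top degree of such quotients to a problem on powers of linear forms.

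Formulas that combine a distance to a lattice with a parity condition are familiar in positive characteristic. They occur in Han's theorem on syzygy gaps, see \cite{Monsky}, and similar expressions appear in the criterion of Kyomuhangi, Marangone, Raicu, and Reed \cite{KMRR} for the weak Lefschetz property.

The second classification in \cite{JL} concerns Schur polynomials in two variables. It rests on a Toeplitz determinant, evaluated there by the Jacobi--Trudi identity, the hook-content formula and the $q$-Lucas theorem, and on a separate construction of kernel elements in odd degree. The determinant had also been found by Efimov \cite{Efimov} through repeated row reduction. Our argument needs neither the determinant nor the kernel elements.

Section $2$ contains two lemmas on top degrees. In Section $3$ we prove the classification for power sums, Theorem \ref{thm:power}, and in Section $4$ the one for Schur polynomials, Theorem \ref{thm:schur}. Section $5$, which is independent of the rest, gives a short evaluation of the Toeplitz determinant.

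\section{Algebraic preliminaries}

Unless stated otherwise, the field $\mathbf{k}$ has characteristic zero. We fix $n\geq 2$ and write
\[
A=\mathbf{k}[x_1,\dots,x_n]/(x_1^d,\dots,x_n^d), \qquad s=n(d-1).
\]
For a graded Artinian algebra $B$, let $\tp(B)$ be the largest $j$ with $B_j\neq 0$. The sum of the entries of a vector $u$ is denoted by $|u|$. The first lemma is standard.

\begin{lemma}\label{lem:criterion}
Over any field, a form $f$ of degree $k\geq 1$ is a max-rank element on $A$ if and only if $2\tp(A/(f))-s<k$.
\end{lemma}

\begin{proof}
The inequality says that $\cdot f:A_{j-k}\to A_j$ is surjective whenever $2j\geq s+k$. The Hilbert series $(1+t+\cdots+t^{d-1})^n$ of $A$ is symmetric and unimodal, as is any product of symmetric unimodal polynomials with non-negative coefficients \cite[Proposition 1]{StanleyUni}. So for these $j$ we have $\dim A_{j-k}\geq \dim A_j$, and maximal rank is the same as surjectivity. The remaining maps $\cdot f: A_{s-j}\to A_{s-j+k}$ are the transposes of these under the perfect pairings $A_i\times A_{s-i}\to A_s$, so they impose no further condition.
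\end{proof}

For a vector $u=(u_1,\dots,u_n)$ of non-negative integers, put
\[
B(u)=\mathbf{k}[y_1,\dots,y_n]/(y_1^{u_1+1},\dots,y_n^{u_n+1},\,y_1+\cdots+y_n).
\]

\begin{lemma}\label{lem:linear}
If any two entries of $u$ differ by at most one, then $\tp(B(u))=\lfloor |u|/2\rfloor$.
\end{lemma}

\begin{proof}
Let $y_i$ act on $\mathbf{k}[Y_1,\dots,Y_n]$ as $\partial/\partial Y_i$. By Macaulay duality, $B(u)_e\neq 0$ if and only if some non-zero form $F$ of degree $e$ is annihilated by the relations of $B(u)$. In characteristic zero, this means that
\begin{equation}\label{eq:dual}
\deg_{Y_i}F\leq u_i \text{ for all } i \quad\text{and}\quad F(Y_1+t,\dots,Y_n+t)=F(Y_1,\dots,Y_n).
\end{equation}

Given such an $F$, the first condition shows that
\[
G=Y_1^{u_1}\cdots Y_n^{u_n}F(1/Y_1,\dots,1/Y_n)
\]
is a polynomial of degree $|u|-e$. Since $\frac{1}{1-Z}=\frac{Z}{1-Z}+1$, the second condition gives
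\begin{align*}
G(1-Z_1,\dots,1-Z_n)&=F\left(\frac{Z_1}{1-Z_1},\dots,\frac{Z_n}{1-Z_n}\right)\prod_{i=1}^n(1-Z_i)^{u_i}\\
&=F(Z_1,\dots,Z_n)+\text{terms of degree greater than } e
\end{align*}
as power series. The left hand side thus has a non-zero term of degree $e$, so $e\leq |u|-e$.

To attain this bound, order the variables so that $u_1\geq\cdots\geq u_n$. The first $|u|$ terms of the periodic sequence $Y_1,\dots,Y_n,Y_1,\dots,Y_n,\dots$ then contain each $Y_i$ exactly $u_i$ times. Group these terms into consecutive pairs, discarding the last term if $|u|$ is odd. The product of the differences of the pairs is a non-zero form of degree $\lfloor |u|/2\rfloor$ satisfying \eqref{eq:dual}.
\end{proof}

\begin{remark}
The statement of Lemma \ref{lem:linear} is known, as it follows from \cite{Stanley, RRR}. The tools in the proof above are also classical. Reading \eqref{eq:dual} as vanishing conditions at points is the idea of Emsalem and Iarrobino \cite{EI}, the passage from $F$ to $G$ is the standard Cremona transformation, and products of differences come from the invariant theory of binary forms.
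\end{remark}

\section{The power sum symmetric polynomial}

In this section $p=x_1^k+\cdots+x_n^k$. We assume that $d>k$, since $p$ is zero in $A$ otherwise. Let $qk$ be a multiple of $k$ nearest to $d$, either one in case of a tie, and put
\[
\rho=|d-qk|\leq k/2, \qquad \gamma=k-1-\rho.
\]

\begin{proposition}\label{prop:top}
We have
\[
2\tp(A/(p))-s=
\begin{cases}
n\gamma & \text{ if } n(q-1) \text{ is even},\\
(n-2)\gamma+k-2 & \text{ if } n(q-1) \text{ is odd}.
\end{cases}
\]
\end{proposition}

\begin{proof}
Put $y_i=x_i^k$, so that $p=y_1+\cdots+y_n$. Every monomial is uniquely of the form $x^ay^v$ with $a\in\{0,\dots,k-1\}^n$. It is non-zero in $A$ exactly when $v_i\leq u_i$ for all $i$, where $u_i=\lfloor (d-1-a_i)/k\rfloor$. As multiplication by $p$ does not change $a$, we get
\[
A/(p)\cong\bigoplus_a x^aB(u)
\]
as graded vector spaces, where $u$ depends on $a$ and each $y_i$ has degree $k$. The $u_i$ are non-negative and differ by at most one, so by Lemma \ref{lem:linear} the summand $x^aB(u)$ has top degree $|a|+k\lfloor |u|/2\rfloor$. Hence $2\tp(A/(p))-s$ is the maximum over $a$ of
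\begin{equation}\label{eq:max}
\sum_{i=1}^n\bigl(2a_i-(d-1-ku_i)\bigr)-k\varepsilon,
\end{equation}
where $\varepsilon\in\{0,1\}$ is the parity of $|u|$.

The values taken by $u_i+1$ are $\lfloor d/k\rfloor$ and $\lceil d/k\rceil$. For a given $u_i$, the largest possible $a_i$ is $\min(k-1,\,d-1-ku_i)$. Since $2\min(\alpha,\beta)-\beta=\alpha-|\beta-\alpha|$, this choice makes the $i$th term of the sum equal to
\[
k-1-|d-(u_i+1)k|.
\]
For $u_i+1=q$ this is $\gamma$. If $k\nmid d$, there is a second value of $u_i$. It has the opposite parity and gives $|d-(u_i+1)k|=k-\rho$, so it lowers the term by $k-2\rho\geq 0$.

If $n(q-1)$ is even, the maximum of \eqref{eq:max} is therefore $n\gamma$, attained when all $u_i=q-1$. If $n(q-1)$ is odd, this choice gives $n\gamma-k$. Any other choice gives at most $n\gamma-(k-2\rho)$, with equality if exactly one $u_i$ is changed. When there is no other choice, $\rho=0$ and the two numbers agree. So the maximum is always $n\gamma-(k-2\rho)=(n-2)\gamma+k-2$.
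\end{proof}

The classification is now immediate.

\begin{theorem}[{\cite[Section 3]{JL}}]\label{thm:power}
Let $n\geq 2$ and $d>k\geq 2$. Then $x_1^k+\cdots+x_n^k$ is a max-rank element on $A$ if and only if $d$ is as in Figure \ref{fig:power}.
\end{theorem}

\begin{figure}[ht]
\begin{center}
\begin{tabular}{c|c|c|c}
 & $n=2$ & $n=3$ & $n\geq 4$\\
\hline
$k=2$ & $d$ odd & $d\not\equiv 2 \pmod 4$ & $d$ odd\\
$k=3$ & $d\not\equiv 0 \pmod 3$ & $d\equiv\pm1 \pmod 6$ & none\\
$k=4$ & $d\equiv 2 \pmod 4$ & $d\equiv 2 \pmod 4$ & none\\
$k\geq 5$ & $d\equiv \lfloor k/2\rfloor, \lceil k/2\rceil \pmod k$ & none & none
\end{tabular}
\end{center}
\caption{The classification for power sums.}
\label{fig:power}
\end{figure}

\begin{proof}
By Lemma \ref{lem:criterion} and Proposition \ref{prop:top}, $p$ is a max-rank element if and only if
\begin{equation}\label{eq:test}
\begin{cases}
n\gamma<k & \text{ when } n(q-1) \text{ is even},\\
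(n-2)\gamma<2 & \text{ when } n(q-1) \text{ is odd}.
\end{cases}
\end{equation}
For $n=2$ this says that $2\gamma<k$, that is, $\rho=\lfloor k/2\rfloor$, which is the first column.

Let $n\geq 3$. The bound $\rho\leq k/2$ means that $k\leq 2\gamma+2$. Hence $\gamma\geq 0$, and each line of \eqref{eq:test} forces $(n-2)\gamma<2$. So we need $\gamma=0$ or $(n,\gamma)=(3,1)$. We have $\gamma=0$ exactly when $k=2$ and $d$ is odd, and then \eqref{eq:test} holds for all $n$. We have $\gamma=1$ exactly when $k\leq 4$ and $d=qk\pm(k-2)$, and for $n=3$ condition \eqref{eq:test} then says that $q$ is even or $k=4$. This gives $d\equiv 0\pmod 4$ for $k=2$, $d\equiv\pm1\pmod 6$ for $k=3$, and $d\equiv 2\pmod 4$ for $k=4$.
\end{proof}

\begin{remark}
The criterion \eqref{eq:test} is also valid for $k=1$. There $\gamma=0$, and we recover the weak Lefschetz property of $A$.
\end{remark}

\section{Schur polynomials}

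We now take $A=\mathbf{k}[x,y]/(x^d,y^d)$, with $\mathbf{k}$ an arbitrary field. The Schur polynomial of a non-zero partition $(a,b)$ is
\[
s_{(a,b)}=\frac{x^{a+1}y^b-x^by^{a+1}}{x-y}=\sum_{i=b}^a x^iy^{a+b-i},
\]
a sum of $N=a-b+1$ monomials. The point of the next proof is that a linear functional vanishing on the multiples of $s_{(a,b)}$ is periodic with period $N$. In characteristic zero, the result is due to \cite[Section 4]{JL}.

\begin{theorem}\label{thm:schur}
Put $m=\lfloor (a+b)/2\rfloor$. Then $s_{(a,b)}$ is a max-rank element on $A$ exactly in the following cases:
\begin{itemize}
\item $a+b\geq 2d-2$;
\item $a+b$ is even and $d\equiv m,m+1\pmod N$;
\item $a+b$ is odd and $d\equiv m,m+1,m+2\pmod N$.
\end{itemize}
\end{theorem}

\begin{proof}
If $a+b>2d-2$, every multiplication map has zero source or zero target. If $a+b=2d-2$, then $d=m+1$, which is included in the second case. So it suffices to show that the congruences characterize maximal rank when $a+b\leq 2d-2$.

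Put $z=\lfloor N/2\rfloor$ and $j=d-1+\lceil (a+b)/2\rceil=d-1+b+z$, and note that $j\geq a+b$. By Lemma \ref{lem:criterion}, maximal rank fails if and only if some non-zero linear functional on $\mathbf{k}[x,y]_j$ vanishes on the degree $j$ part of $(x^d,y^d,s_{(a,b)})$. If $v_i$ denotes its value at $x^iy^{j-i}$, the conditions are
\begin{align*}
v_i&=0 &&\text{for } i<b+z \text{ and for } i\geq d,\\
v_{t+b}+\cdots+v_{t+a}&=0 &&\text{for } 0\leq t\leq j-a-b.
\end{align*}
In other words, we ask for a non-zero sequence $v_b,\dots,v_{d+z-1}$ whose first $z$ and last $z$ terms vanish, and in which any $N$ consecutive terms have sum zero. Its length $j-2b+1$ is at least $N$. Subtracting consecutive sums gives $v_{i+N}=v_i$. Such a sequence is therefore the same as a non-zero function $\mathbb{Z}/N\mathbb{Z}\to\mathbf{k}$ with sum zero that vanishes on the two arcs
\[
\{b,\dots,b+z-1\}\quad\text{and}\quad\{d,\dots,d+z-1\}.
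\]
This exists exactly when the arcs leave at least two residues uncovered.

Let $\delta\leq z$ be the distance from $d-b$ to a nearest multiple of $N$. The arcs cover $z+\delta$ residues, so $s_{(a,b)}$ is a max-rank element if and only if $\delta\geq N-z-1$. If $a+b$ is even, then $N=2z+1$ and $m=b+z$, and the condition is $d-b\equiv z,z+1\pmod N$. If $a+b$ is odd, then $N=2z$ and $m=b+z-1$, and the condition is $d-b\equiv z-1,z,z+1\pmod N$.
\end{proof}

\section{A further observation}

Although we did not need it, the determinant formula of \cite{Efimov} and \cite{JL} comes from the same periodicity. Let $M(r,c,n)$ be the $n\times n$ matrix whose $(i,j)$ entry is $1$ if $-r<j-i<c$ and $0$ otherwise. If $r=1$ or $c=1$, it is triangular with determinant $1$, so we exclude these cases.

\begin{proposition}
Let $r,c\geq 2$ and $N=r+c-1$. Then
\[
\det M(r,c,n)=
\begin{cases}
(-1)^{n(r-1)} & \text{ if } n\equiv 0\pmod N,\\
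(-1)^{(n+1)(r-1)} & \text{ if } n\equiv 1\pmod N,\\
0 & \text{ otherwise}.
\end{cases}
\]
\end{proposition}

\begin{proof}
Let $P=1+t+\cdots+t^{N-1}$. Expanding along the rows given by monomials shows that $\det M(r,c,n)$ is the determinant of the list
\[
1,\dots,t^{r-2},\quad P,tP,\dots,t^{n-1}P,\quad t^{n+r-1},\dots,t^{n+N-2}
\]
in the basis $1,t,\dots,t^{n+N-2}$. We may instead use the basis $P,\dots,t^{n-1}P,t^n,\dots,t^{n+N-2}$, since the change of basis is unitriangular. Moving the $n$ multiples of $P$ to the front of the list gives $\det M(r,c,n)=(-1)^{n(r-1)}\Delta$, where $\Delta$ is the determinant of
\[
L=(1,\dots,t^{r-2},\,t^{n+r-1},\dots,t^{n+N-2})
\]
in the basis $t^n,\dots,t^{n+N-2}$ of $\mathbb{Q}[t]/(P)$.

In this ring $t^N=1$. So $L$ has a repeated entry unless its last $c-1$ exponents lie among the $c$ residues $r-1,\dots,N-1$ modulo $N$, that is, unless $n\equiv 0$ or $1\pmod N$. If $n\equiv 0$, then $L$ is the basis itself and $\Delta=1$. If $n\equiv 1$, the basis is $t,\dots,t^{N-1}$ and $L=(1,\dots,t^{r-2},t^r,\dots,t^{N-1})$. Adding all other entries of $L$ to the first turns it into $-t^{r-1}$, and moving this past $r-2$ entries gives $\Delta=(-1)^{r-1}$.
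\end{proof}

\begin{thebibliography}{99}

\bibitem{BO} J. Backelin and A. Oneto. On a class of power ideals. \emph{J. Pure Appl. Algebra}, 219:3158--3180, 2015.

\bibitem{Efimov} D. Efimov. Determinants of generalized binary band matrices. arXiv:1702.05655, 2017.

\bibitem{EI} J. Emsalem and A. Iarrobino. Inverse system of a symbolic power, I. \emph{J. Algebra}, 174:1080--1090, 1995.

\bibitem{HM} C. Han and P. Monsky. Some surprising Hilbert--Kunz functions. \emph{Math. Z.}, 214:119--135, 1993.

\bibitem{JL} F. Jonsson Kling and S. Lundqvist. On maximal rank properties for symmetric polynomials in an equigenerated monomial complete intersection. arXiv:2601.15978, 2026.

\bibitem{KRV} A. R. Kustin, H. Rahmati, and A. Vraciu. The resolution of the bracket powers of the maximal ideal in a diagonal hypersurface ring. arXiv:1012.1026, 2010.

\bibitem{KMRR} A. Kyomuhangi, E. Marangone, C. Raicu, and E. Reed. Lefschetz properties for monomial complete intersections. arXiv:2609.09534, 2026.

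\bibitem{Monsky} P. Monsky. Mason's theorem and syzygy gaps. \emph{J. Algebra}, 303:373--381, 2006.

\bibitem{RRR} L. Reid, L. G. Roberts, and M. Roitman. On complete intersections and their Hilbert functions. \emph{Canad. Math. Bull.}, 34:525--535, 1991.

\bibitem{Stanley} R. P. Stanley. Weyl groups, the hard Lefschetz theorem, and the Sperner property. \emph{SIAM J. Algebraic Discrete Methods}, 1:168--184, 1980.

\bibitem{StanleyUni} R. P. Stanley. Log-concave and unimodal sequences in algebra, combinatorics, and geometry. \emph{Ann. New York Acad. Sci.}, 576:500--535, 1989.

\bibitem{Vraciu} A. Vraciu. On the degrees of relations on $x_1^{d_1},\dots,x_n^{d_n},(x_1+\cdots+x_n)^{d_{n+1}}$ in positive characteristic. arXiv:1510.00676, 2015.

\bibitem{Watanabe} J. Watanabe. The Dilworth number of Artinian rings and finite posets with rank function. \emph{Adv. Stud. Pure Math.}, 11:303--312, 1987.

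\end{thebibliography}

\end{document}
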